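\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{aprop}[athm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\RB}{\mathbf{RB}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\LCS}{\varGamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
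\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{\Large\bfseries A short construction of the pro-nilpotent\\ Lawrence-Krammer-Bigelow representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Palmer and Souli\'e lifted the Lawrence-Krammer-Bigelow representation of the braid groups to a tower of representations over nilpotent groups of increasing class. We give a short, self-contained proof of their theorem. The homology computation on which it rests is reduced to one explicit deformation retraction, which inflates a configuration until it meets the boundary of the disc.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\bD_n$ be a closed disc with $n\geq 2$ interior points removed. Its mapping class group is the braid group $\B_n$, which therefore acts up to isotopy on the space $C_k(\bD_n)$ of $k$-element subsets of $\bD_n$. Lawrence~\cite{Law90} used this action to produce linear representations of $\B_n$. In the form given to them by Bigelow~\cite{Big04}, they are the Borel-Moore homology groups
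\[
V(k) = H_k^{\BM}(C_k(\bD_n);\cL_k), \qquad k\geq 2,
\]
where the local system $\cL_k$, of rank one over $\bZ[\bZ^2]$, records the total winding of a loop of configurations around the punctures and its exponent sum as a braid. The case $k=2$ is the \emph{Lawrence-Krammer-Bigelow} (LKB) \emph{representation}, whose faithfulness is the theorem of Bigelow~\cite{Big01} and Krammer~\cite{Kra02}.

\paragraph*{The pro-nilpotent LKB representation.}
Palmer and Souli\'e~\cite{PS22} discovered that $V(2)$ sits at the bottom of an infinite tower of representations over non-commutative group rings. The purpose of this note is to simplify the proof of their main theorem \cite[Th.~A]{PS22}, which we state with the tower made explicit; the terminology is recalled in \S\ref{s:towers}. For $r\geq 2$, set
\[
Q_r = \bigl(\bZ^2/\langle (2^{r-2},-2^{r-2})\rangle\bigr) \rtimes \bZ ,
\]
where the generator of $\bZ$ exchanges the two coordinates.

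\begin{athm}\label{thm:A}
The groups $Q_r$ form a nilpotent tower with $Q_2\cong\bZ^2$. For every $n\geq 2$, the group $\B_n$ has a pro-nilpotent representation $(V_r)_{r\geq 2}$ over this tower with $V_2=V(2)$. Each $V_r$ is free of rank $\binom n2$ over $\bZ[Q_r]$.
\end{athm}

\paragraph*{Ribbon Lawrence representations.}
The same argument gives \cite[Th.~B]{PS22}, which concerns the ribbon braid group $\RB_k=\bZ^k\rtimes\B_k$.

\begin{athm}\label{thm:B}
For $n,k\geq 2$, the group $\B_n$ acts on a free $\bZ[\RB_k]$-module $V_\R(k)$ of rank $\binom{n+k-2}{k}$ whose reduction along the abelianisation $\RB_k\to\bZ^2$ is $V(k)$. For every $r\geq 2$, the reduction of $V_\R(2)$ along $\RB_2\to Q_r$ is $V_r$.
\end{athm}

The tower of \cite{PS22} is defined differently, from the lower central series of the partitioned braid group $\B_{2,n}$. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} do not need the next statement, but it shows that nothing has been lost by changing the definition. The identification is made in \cite[\S 4.2]{PS22} for $n\geq 3$; the argument given here also covers $n=2$.

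\begin{aprop}\label{prop:C}
For every $n\geq 2$, the largest $\B_n$-invariant quotient of $\pi_1(C_2(\bD_n))$ is $\RB_2$. The tower $Q_\bullet$ and the representations $V_r$ of Theorem~\ref{thm:A} are those constructed in \cite{PS22}.
\end{aprop}

We do not revisit the explicit matrices of \cite{PS22}, nor its results on surface and loop braid groups.

\paragraph*{Relation to earlier work.}
The proof in \cite{PS22} has an algebraic and a topological half. The algebraic half develops a theory of equivariantly nilpotency class preserving homomorphisms and applies it using the computation of $\B_{2,n}/\LCS_\infty$ in \cite[Prop.~3.12]{DPS}. We avoid both by starting from the homomorphism $\pi_1(C_k(\bD_n))\to\RB_k$. That homomorphism is taken from \cite[\S 4.2]{PS22}, where it is also remarked that $\RB_2$ is not nilpotent; the lower central series of $\RB_2$ is known from \cite[Prop.~A.10]{DPS}.

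With or without this shortcut, the real work lies in the topological half: the homology must be shown to commute with change of ground ring. For this, \cite{PS22} invokes \cite[Th.~2.1]{PS23}, a general form of a lemma of Bigelow \cite[Lem.~3.1]{Big04}; other versions appear in \cite{AP20,BPS21,Mar20}. The method of these papers is to \emph{compress} the surface onto a graph. Since this makes points collide, one needs metric control on the compression, a neighbourhood of the graph chosen in terms of a parameter $\varepsilon$, an excision of the colliding configurations, and an inverse limit over $\varepsilon$. Another approach is to construct a Fox-Neuwirth cell decomposition, as in \cite{God24}.

Our main simplification is to move in the opposite direction. After Poincar\'e duality, it is enough to \emph{inflate} the configurations that do not lie on the graph (Lemma~\ref{lem:inflate}). Inflation is by homeomorphisms of the plane, so points never collide, and there are no estimates, limits or cell structures. The two ingredients are familiar separately. Duality is a standard tool for these representations \cite[\S 3]{AP20}, \cite[App.~A]{BM24}. Pushing configurations outwards is an old device in the study of configuration spaces (see \cite{McD75}), and a retraction onto the configurations meeting the boundary is used for the unpunctured disc in \cite{And26}.

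\paragraph*{Outline.}
The tower of groups is treated in \S\ref{s:towers} and the homology computation in \S\ref{s:inflation}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in \S\ref{ss:construction}, and Proposition~\ref{prop:C} is proved in \S\ref{ss:comparison}.

\section{Nilpotent towers}\label{s:towers}

We write $\LCS_1G=G$ and $\LCS_{r+1}G=[\LCS_rG,G]$ for the lower central series of a group $G$. A representation of $\B_n$ over a ring is a right module with a left action of $\B_n$ by module automorphisms. Its \emph{reduction} along a surjection of groups $Q\to Q'$ is obtained by applying $-\otimes_{\bZ[Q]}\bZ[Q']$.

\begin{defn}[{\cite[\S 1]{PS22}}]
A \emph{nilpotent tower} is a sequence of surjections $\cdots\to Q_3\to Q_2$ in which $Q_r$ is nilpotent of class exactly $r-1$. A \emph{pro-nilpotent representation} over it consists of representations $V_r$ over $\bZ[Q_r]$ and isomorphisms of representations $V_{r+1}\otimes_{\bZ[Q_{r+1}]}\bZ[Q_r]\cong V_r$, for all $r\geq 2$.
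\end{defn}

Let $q_1,q_2$ be the standard basis of $\bZ^2\subset\RB_2=\bZ^2\rtimes\B_2$ and let $t$ be the standard generator of $\B_2\cong\bZ$, so that conjugation by $t$ exchanges $q_1$ and $q_2$.

\begin{lem}\label{lem:tower}
We have $Q_r=\RB_2/\LCS_r\RB_2$, and this group has class exactly $r-1$.
\end{lem}

\begin{proof}
The element $a=q_1q_2^{-1}=[q_1,t]$ commutes with $q_1$ and $q_2$ and is inverted by $t$. Hence $\langle a\rangle$ is normal, with quotient $\bZ^2$, and so $\LCS_2\RB_2=\langle a\rangle$. For the same reason $[\langle a^m\rangle,\RB_2]=\langle a^{2m}\rangle$ for every $m$. Thus $\LCS_r\RB_2=\langle a^{2^{r-2}}\rangle$ for $r\geq 2$. As $a$ has infinite order, the series is strictly decreasing.
\end{proof}

\section{Inflating configurations}\label{s:inflation}

Let $J=[1,n]\subset\bR\subset\bC$ and $P=\{1,\dots,n\}$, and let $\delta(z)$ be the distance from $z\in\bC$ to $J$. As our model of the disc we take $\bD=\{z\in\bC\mid\delta(z)\leq 1\}$, with $\bD_n=\bD\setminus P$. Put
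\[
X=C_k(\bD_n),\qquad Z=C_k(J\setminus P),\qquad N=\tbinom{n+k-2}{k}.
\]
The space $X$ is a topological $2k$-manifold, oriented by the complex structure, and $\partial X$ consists of the configurations that meet $\partial\bD$. The subspace $Z$ is closed in $X$. Its components are the convex sets
\[
\{x_1<\dots<x_k \mid i_j<x_j<i_j+1 \text{ for all } j\}\subset\bR^k,
\]
one for each sequence of integers $1\leq i_1\leq\dots\leq i_k\leq n-1$. There are $N$ of them.

\begin{lem}\label{lem:inflate}
The space $X\setminus Z$ deformation retracts onto $\partial X$.
\end{lem}

\begin{proof}
Let $p(z)$ be the point of $J$ nearest to $z$, and for $\lambda>0$ set
\[
s_\lambda(z)=p(z)+\lambda\,(z-p(z)).
\]
Since $p\circ s_\lambda=p$, this is a homeomorphism of $\bC$, with inverse $s_{1/\lambda}$. It fixes $J$ pointwise, in particular the punctures, and multiplies $\delta$ by $\lambda$. The continuous function $m(c)=\max_{z\in c}\delta(z)$ on $X$ takes values in $[0,1]$, with $Z=m^{-1}(0)$ and $\partial X=m^{-1}(1)$. For $c\in X\setminus Z$ and $u\in[0,1]$, put
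\[
h_u(c)=s_{m(c)^{-u}}(c).
\]
This is a set of $k$ points of $\bC\setminus P$ on which the maximum of $\delta$ is $m(c)^{1-u}\in(0,1]$. So $h_u$ is a homotopy within $X\setminus Z$ that starts at the identity, fixes $\partial X$ and ends in $\partial X$.
\end{proof}

We take Borel-Moore homology to be the homology of locally finite singular chains.\footnote{The definition in \cite{PS22} is $\lim_A H_*(X,X\setminus A;\cL)$, over compact subsets $A$. The two agree for the usual reason. Being locally compact and semialgebraic, $X$ is homeomorphic to a finite simplicial complex minus a subcomplex. The inverse system is therefore constant along an exhaustion of $X$, and Milnor's $\lim^1$ term vanishes.}
Besides excision and homotopy invariance, we need only Poincar\'e duality (see \cite{Spa93}, and \cite[\S 3]{AP20} for its use in this form).

\begin{fact}\label{fact:duality}
If $W$ is an oriented $d$-manifold with boundary, not necessarily compact, and $\cL$ is a local system of abelian groups on $W$, then $H^{\BM}_i(W;\cL)\cong H^{d-i}(W,\partial W;\cL)$, naturally in $\cL$.
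\end{fact}

\begin{prop}\label{prop:homology}
Choose points $e_1,\dots,e_N$, one in each component of $Z$. For every local system $\cL$ on $X$ there is an isomorphism, natural in $\cL$, from $H_k^{\BM}(X;\cL)$ to the direct sum of the fibres $\cL_{e_1},\dots,\cL_{e_N}$.
\end{prop}

\begin{proof}
Let $U\subset X$ be the open set of configurations whose $k$ real parts are distinct and lie in $J\setminus P$. It contains $Z$. By Fact~\ref{fact:duality}, Lemma~\ref{lem:inflate} and excision respectively,
\[
H_k^{\BM}(X;\cL)\;\cong\; H^k(X,\partial X;\cL)\;\cong\; H^k(X,X\setminus Z;\cL)\;\cong\; H^k(U,U\setminus Z;\cL).
\]
Taking real and imaginary parts identifies $U$ with $Z\times I^k$, where $I=[-1,1]$, and $Z$ with $Z\times\{0\}$. The components of $Z$ are convex, so $\cL$ is constant on each component of $U$, and the one containing $e_j$ contributes $H^k(I^k,I^k\setminus\{0\};\cL_{e_j})\cong\cL_{e_j}$. Every step is natural in $\cL$.
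\end{proof}

\section{Classical braid groups}\label{s:braids}

\subsection{The ribbon and pro-nilpotent representations}\label{ss:construction}

Fix points $d_1,\dots,d_k$ on an arc $\beta\subset\partial\bD$. We use $\{d_1,\dots,d_k\}$ as the basepoint for both $K=\pi_1(X)$ and $\B_k=\pi_1(C_k(\bD))$. Given a loop $\gamma$ in $X$, close up its strand starting at $d_j$ by a path in $\beta$, and let $w_j(\gamma)$ be the sum of the winding numbers of the resulting loop around the points of $P$. Let $\bar\gamma\in\B_k$ be the braid obtained by filling in the punctures. Following \cite[\S 4.2]{PS22}, define
\[
\phi\colon K\longrightarrow\RB_k=\bZ^k\rtimes\B_k,\qquad
\phi(\gamma)=\bigl((w_1(\gamma),\dots,w_k(\gamma)),\bar\gamma\bigr).
\]
This is a homomorphism, because winding numbers add when strands are concatenated. It is onto: loops supported near $\beta$ give all of $\B_k$, and moving $d_j$ alone around one puncture gives the $j$-th basis vector of $\bZ^k$. Its composite with the abelianisation $\RB_k\to\bZ^2$ sends $\gamma$ to the pair formed by $\sum_jw_j(\gamma)$ and the exponent sum of $\bar\gamma$. This composite is the monodromy that defines $\cL_k$.

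Let $f$ be a homeomorphism of $\bD$ that fixes $\partial\bD$ pointwise and permutes $P$. It preserves orientation, hence each $w_j$. It also preserves $\bar\gamma$, being isotopic to the identity of $\bD$ relative to $\partial\bD$ by the Alexander trick. Thus $\phi\circ f_*=\phi$.

Let $\widetilde X\to X$ be the based regular covering defined by $\phi$, with $\RB_k$ acting on the right. By the previous paragraph, each $f$ has a unique based lift to $\widetilde X$, and this lift commutes with $\RB_k$. Isotopies lift in the same way. So for each left $\bZ[\RB_k]$-module $M$, the group $\B_n$ acts on
\[
F(M)=H_k^{\BM}\bigl(X;\widetilde X\times_{\RB_k}M\bigr),
\]
naturally in $M$. In particular, if $Q$ is a quotient of $\RB_k$, right multiplication on $\bZ[Q]$ makes $F(\bZ[Q])$ a representation of $\B_n$ over $\bZ[Q]$. For the abelianisation we get, by definition, $F(\bZ[\bZ^2])=V(k)$.

\begin{lem}\label{lem:reduction}
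For each quotient $Q$ of $\RB_k$, the $\bZ[Q]$-module $F(\bZ[Q])$ is free of rank $N$. For each further quotient $Q'$ of $Q$, the natural map
\[
F(\bZ[Q])\otimes_{\bZ[Q]}\bZ[Q']\longrightarrow F(\bZ[Q'])
\]
is an isomorphism of representations of $\B_n$.
\end{lem}

\begin{proof}
Choose a point of $\widetilde X$ above each $e_j$. Proposition~\ref{prop:homology} then gives an isomorphism of abelian groups $F(M)\cong M^N$, natural in $M$. By naturality for right multiplications, $F(\bZ[Q])\cong\bZ[Q]^N$ as right modules. By naturality for $\bZ[Q]\to\bZ[Q']$, the map in the statement takes the standard basis to the standard basis. It is $\B_n$-equivariant because the action of $\B_n$ is natural in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $k=2$ and set $V_r=F(\bZ[Q_r])$. By Lemma~\ref{lem:tower}, the $Q_r$ form a nilpotent tower of quotients of $\RB_2$ that begins with its abelianisation, so $V_2=V(2)$. By Lemma~\ref{lem:reduction}, each $V_r$ is free of rank $\binom n2$ and $V_{r+1}\otimes_{\bZ[Q_{r+1}]}\bZ[Q_r]\cong V_r$.
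\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Set $V_\R(k)=F(\bZ[\RB_k])$. Apply Lemma~\ref{lem:reduction} to $\RB_k\to\bZ^2$ and, when $k=2$, to $\RB_2\to Q_r$.
\end{proof}

\subsection{Comparison with the original tower}\label{ss:comparison}

Let $k=2$. The partitioned braid group $G=\B_{2,n}\subset\B_{n+2}$ consists of the braids whose permutation preserves $\{1,2\}$. We use two classical facts about it (see \cite{FN62} and \cite[Ch.~1]{KT08}).
\begin{itemize}
\item Forgetting the first two strands gives a decomposition $G=K\rtimes\B_n$, where $\B_n=\langle\sigma_3,\dots,\sigma_{n+1}\rangle$ acts on $K$ by mapping classes.
\item The group $G$ is generated by $\B_n$ together with $s=\sigma_1$ and $x=\sigma_2^2$. Indeed, $G$ is generated by $\B_2\times\B_n$ and Artin's generators of the pure braid group, and each of the latter lies in $\B_2\times\B_n$ or is conjugate to $x$ by an element of that subgroup.
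\end{itemize}
The braid $s\in K$ exchanges the two moving points, and $x\in K$ takes the second one around the first puncture, so $\phi(s)=t$ and $\phi(x)=q_2$.

In \cite[\S 3 and \S 4.1]{PS22}, the $r$-th group of the tower is the largest $\B_n$-invariant quotient $Q_r^{\mathrm u}$ of the kernel of $G/\LCS_rG\to\B_n/\LCS_r\B_n$. The $r$-th layer of the representation is the second Borel-Moore homology of $X$ with coefficients given by the induced map $K\to Q_r^{\mathrm u}$.

\begin{proof}[Proof of Proposition~\ref{prop:C}]
For any semidirect product $A\rtimes B$, the $B$-invariant homomorphisms out of $A$ are exactly the restrictions of the homomorphisms out of $A\rtimes B$ that kill $B$. Hence the largest $B$-invariant quotient of $A$ is $(A\rtimes B)/\ncl{B}$, where $\ncl{B}$ is the normal closure. In particular, the largest $\B_n$-invariant quotient of $K$ is $\bar K=G/\ncl{\B_n}$. The same remark applies to the split surjection $G/\LCS_rG\to\B_n/\LCS_r\B_n$ and gives
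\[
Q_r^{\mathrm u}=G\big/\bigl(\LCS_rG\cdot\ncl{\B_n}\bigr)=\bar K/\LCS_r\bar K
\]
as quotients of $K$. By Lemma~\ref{lem:tower}, it remains to prove that the surjection $\bar K\to\RB_2$ induced by $\phi$ is injective.

Put $y=s^{-1}xs$. Conjugation by $\sigma_3\sigma_2\sigma_1$ in $\B_{n+2}$ takes the commuting elements $\sigma_3^2$ and $\sigma_1^2$ to $x$ and $\sigma_3y\sigma_3^{-1}$. Since $\sigma_3$ is trivial in $\bar K$, the elements $x$ and $y$ commute in $\bar K$. Next, $s^2yx=sxsx=(\sigma_1\sigma_2)^3$ is central in $\langle\sigma_1,\sigma_2\rangle$, so it commutes with $x$. It follows that $s^2$ commutes with $x$ in $\bar K$, and hence that conjugation by $s$ exchanges $x$ and $y$. As $s$ and $x$ generate $\bar K$, every element of $\bar K$ can be written as $y^ix^js^l$. Its image $q_1^iq_2^jt^l$ in $\RB_2$ is trivial only if $i=j=l=0$.
\end{proof}

\phantomsection
\end{document}
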